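# A law of large numbers for the Kashaev invariant of an arbitrary knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be any knot. We prove that its Kashaev invariant is non-zero at almost all roots of unity of order at most $N$. Moreover, the logarithm of its modulus, divided by $\log N\log\log N$, has a limiting distribution supported on finitely many non-negative numbers. No unproved hypothesis is used. If $K$ satisfies Zagier's modularity conjecture, the limit is the single value $6\operatorname{Vol}(K)/\pi^3$ predicted by Bettin and Drappeau. The results follow from a law of large numbers for $q$-hypergeometric sums in any number of variables, which requires no positivity.

## 1. Introduction

The Kashaev invariants of a knot $K\subset S^3$ and their Galois conjugates define a $1$-periodic function $J_K$ on $\mathbb Q$. If $x$ has denominator $n$, then $J_K(x)$ is the value at $e(x)=e^{2\pi ix}$ of the normalized $n$-th colored Jones polynomial [MM]. For hyperbolic $K$, the volume conjecture [Ka] states that $\log|J_K(1/n)|\sim n\operatorname{Vol}(K)/2\pi$. Zagier [Za] extended it to all cusps. We shall need only the analytic part of his conjecture.

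**Conjecture 1** (Zagier). *Let $K$ be hyperbolic and put $\kappa=(\operatorname{Vol}(K)-i\operatorname{cs}(K))/2\pi$. For each $\gamma\in \mathrm{SL}_2(\mathbb Z)$ with $\gamma\infty\ne\infty$ there is a series $\phi_\gamma\in\mathbb C[[1/z]]$, non-zero when $\gamma z=-1/z$, with the following property. For every rational $y$ with $J_K(y)\neq0$, there is an asymptotic expansion*
$$J_K(\gamma z)/J_K(z)\sim z^{3/2}e^{\kappa z}\phi_\gamma(z)\qquad(z\to+\infty,\ z\in y+\mathbb Z).$$

Bettin and Drappeau [BD1, Theorem 1] proved this for the hyperbolic knots $K\ne7_2$ with at most seven crossings. They also asked how large $J_K$ is at a typical root of unity, a case that Conjecture 1 does not cover. Let $\Omega_N$ be the set of rationals in $(0,1)$ of denominator at most $N$.

**Conjecture 2** (Bettin–Drappeau). *If $K$ is hyperbolic, then for almost all $x\in\Omega_N$, as $N\to\infty$,*
$$\log|J_K(x)|\sim\frac{12}{\pi^2}\,\frac{\operatorname{Vol}(K)}{2\pi}\,\log N\log\log N .$$

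Their full conjecture also predicts a stable law for the fluctuations. For the figure-eight knot they proved the law of large numbers, and Aistleitner and Borda [AB] proved the stable law. Both proofs use the fact that $J_{4_1}$ is a sum of positive terms. For a general knot the state sum has massive cancellation. Our main result applies to every knot, hyperbolic or not.

**Theorem 1.** *Let $K$ be any knot. There are a finite set $\mathcal V_K\subset[0,\infty)$ and a map $v_K:\mathbb Q\cap(0,1)\to\mathcal V_K$, each fibre of which has a positive density, such that for almost all $x\in\Omega_N$ one has $J_K(x)\ne0$ and*
$$\log|J_K(x)|=\Big(\frac{12}{\pi^2}\,\frac{v_K(x)}{2\pi}+o(1)\Big)\log N\log\log N .$$

The elements of $\mathcal V_K$ are averages of growth exponents of a linear difference equation attached to $K$. Zagier's conjecture identifies them.

**Theorem 2.** *If $K$ satisfies Conjecture 1, then $\mathcal V_K=\{\operatorname{Vol}(K)\}$. In particular, Conjecture 2 holds for all hyperbolic knots $K\neq 7_2$ with at most seven crossings.*

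**Remark 1.** Theorem 1 falls short of Conjecture 2. Without Conjecture 1 we do not prove that $\mathcal V_K$ is a single point, or that it contains a positive number. We do not treat the stable law.

Theorem 1 is a case of a general result. Let $\mathbb M$ be the field of functions meromorphic near $(0,\infty)$, and $\mathbb P$ the subfield of $1$-periodic ones. Let $\mathcal G$ be the $\mathbb M$-algebra of functions on $\mathbb Q_{>0}$, two being identified if they agree outside a locally finite subset of $(0,\infty)$. Let $\mathcal G_0\subset\mathcal G$ be the $\mathbb P$-span of the $1$-periodic functions $f$ with $\log^+|f(x)|\ll\operatorname{den}(x)$. By periodicity, $\check f(x)=f(-x)$ is defined for $f\in\mathcal G_0$.

We say that a $1$-periodic function $F:\mathbb Q\to\mathbb C$ has *finite rank* if it lies in a finite-dimensional $\mathbb P$-subspace $V_0\subset\mathcal G_0$ such that $V_0$ is invariant under $f\mapsto\check f$ and $\mathbb MV_0$ is invariant under $f(x)\mapsto f(1/x)$.

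**Theorem 3.** *Write $q=e(x)$ and $N=\operatorname{den}(x)$. Consider a sum*
$$F(x)=\sum_{0\le k_1,\dots,k_n<N}^{*}P(k)\,q^{R(k)}\prod_{\nu}(q^{\pm1})_{k_{i_\nu}}^{\pm1},$$
*where $P$ is a polynomial, $R\in\mathbb Z[k]$ has degree at most $2$, and the product is finite with arbitrary signs. The star imposes finitely many affine-linear equations in $k$ and $N$ with integer coefficients. Then $F$ has finite rank. In particular, $J_K$ has finite rank for every knot $K$.*

**Theorem 4.** *Let $F$ have finite rank and be non-zero in $\mathcal G$. There are a finite set $\mathcal C\subset[0,\infty)\cup\{-\infty\}$, different from $\{-\infty\}$, and a map $c:\mathbb Q\cap(0,1)\to\mathcal C$, each fibre of which has a positive density, with the following property. For almost all $x\in\Omega_N$, either $c(x)=-\infty$ and $F(x)=0$, or $c(x)\ge0$ and*
$$\log|F(x)|=\Big(\frac{12}{\pi^2}c(x)+o(1)\Big)\log N\log\log N.$$

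**Remark 2.** In this generality $\mathcal C$ need not be a point. The Gauss sum $G(x)=\sum_{k<N}q^{k^2}$ vanishes exactly when $N\equiv2\pmod4$, so two values occur for $F=1+|G|^2J_{4_1}$.

The idea that $J_K$ is an entry of a vector-valued quantum modular form is due to Garoufalidis and Zagier [GZ]. Statements of this kind were proved for particular families by means of state integrals; see [GK, GW, GZ, Wh, GRW]. Theorem 3 is the version that we need, and its proof follows the same philosophy.

### 1.1. Outline of the paper and sketch of the proofs

In Section 2 we prove a reciprocity formula for $q$-hypergeometric sums with a generic twist. Its coefficients are state integrals, which in general diverge and are defined by meromorphic continuation. In Section 3 we remove the twist and obtain Theorem 3.

Finite rank expresses $F(x)$ through a product of matrices, one for each partial quotient of $x$. In Section 4 we show that the matrix of a large partial quotient $b$ expands certain directions by about $e^{\lambda b}$. The difficulty is that the vector to which it is applied might nearly miss these directions.

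Section 5 shows that this happens rarely, unless it is forced by a subspace with finite orbit. The result, Proposition 3, plays the role of Furstenberg's lemma [Fu] that stationary measures do not charge subspaces. Our matrices are not independent and we average over rationals, so a different proof is needed.

Theorem 4 is proved in Section 6, and Theorems 1 and 2 in Section 7. The value $-\infty$ is excluded for knots by Habiro's uniqueness theorem.

## Notation

We write $(q)_k=\prod_{j=1}^k(1-q^j)$ and $\mathbb N=\{0,1,\dots\}$, and $\mathbf e_i$ denotes a coordinate vector. We give $\Omega_N$ the uniform probability $P_N$. Densities are limits of $P_N$. An estimate holds for almost all $x$ if it holds with probability tending to $1$. We put $\mathcal L=\log N\log\log N$.

## 2. A reciprocity formula for $q$-hypergeometric sums

### 2.1. The sums and their integrand

Fix a symmetric integer $n\times n$ matrix $A$ with even diagonal and rows $A_i$, and put $Q(k)=\frac12k^TAk$. Fix $p_1,\dots,p_n\in\{1,\,1-z,\,1-z^{-1}\}$. For $x\in\mathbb Q$, $q=e(x)$, $N=\operatorname{den}(x)$ and $s\in\mathbb C^n$, let
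$$S(x,s)=\sum_{0\le k_1,\dots,k_n<N}e\big(xQ(k)+s\cdot k\big)\prod_{i=1}^n\prod_{j=1}^{k_i}p_i(q^j).$$
For $I\subset\{1,\dots,n\}$, let $S_I$ be the sum obtained by keeping only the variables in $I$.

Let $x$ be near the positive real axis and $b=\sqrt x$. Let $\Phi_b$ be Faddeev's quantum dilogarithm [AK, Appendix A], and put
$$E(\mu)=\Phi_b(u_0)/\Phi_b(u_0+i\mu/b),\qquad u_0=\tfrac i2(b-b^{-1}).$$
Let $E_i$ be $1$, $E$ or $E(\mu)\,e(-\mu(\mu+x-1)/2x)$, according to the three choices of $p_i$. The functional equations of $\Phi_b$ give
$$E_i(0)=1,\qquad E_i(\mu)=p_i(e(\mu))E_i(\mu-x),\qquad E_i(\mu+1)=p_i(e(\mu/x))E_i(\mu).\tag{2.1}$$
The poles of $E_i$ lie in $-x-\mathbb N-\mathbb Nx$. By the asymptotics of $\Phi_b$, the function $E_i$ grows at most exponentially along the lines $\theta+i\sqrt x\,\mathbb R$, locally uniformly in $\theta$ and $x$. Put
$$\Psi_s(\mu)=e\Big(\frac{Q(\mu)+s\cdot\mu}x\Big)\prod_{i=1}^nE_i(\mu_i).$$
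For rational $x>0$, the summand of $S(x,s)$ is $\Psi_s(kx)$.

We begin with a recurrence, obtained by the counting argument of Sister Celine and Wilf–Zeilberger [WZ].

**Lemma 1.** *For each $j$ there are finitely many polynomials $a_{\alpha,\beta}(q)$, indexed by $\alpha\in\mathbb N^n$ and $\beta\in\mathbb N$ and not all zero, such that, with $q=e(x)$,*
$$\sum_{\alpha,\beta}a_{\alpha,\beta}(q)\,e(-\alpha\cdot s)\,\Psi_{s+\beta x\mathbf e_j}(\mu+\alpha x)=0.\tag{2.2}$$

*Proof.* By (2.1), the quotient $e(-\alpha\cdot s)\Psi_{s+\beta x\mathbf e_j}(\mu+\alpha x)/\Psi_s(\mu)$ is a Laurent polynomial in $e(\mu_1),\dots,e(\mu_n)$ over $\mathbb Z[q^{\pm1}]$. Its degree is $O(1+|\alpha|+\beta)$. For $\alpha_i,\beta<R$ these $R^{n+1}$ polynomials lie in a space of dimension $O(R^n)$ over $\mathbb Q(q)$. They are therefore dependent when $R$ is large. ∎

Put $b_\beta=\sum_\alpha a_{\alpha,\beta}(q)e(-\alpha\cdot s)$. These are Laurent polynomials in $q$ and $t_i=e(s_i)$, not all zero.

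**Lemma 2.** *The functions $S(x,s+mx)$, $m\in\mathbb Z^n$, span a finite-dimensional space over $\mathbb Q(q,t)$.*

*Proof.* We use induction on $n$. Sum (2.2) over $\mu=kx$ with $0\le k_i<N$. In each variable, the range $[\alpha_i,N+\alpha_i)$ is $[0,N)$ with $[0,\alpha_i)$ subtracted and $[N,N+\alpha_i)$ added. Increasing $k_i$ by $N$ multiplies the summand by $e(Ns_i)$ if $p_i=1$, and by $0$ otherwise.

Hence $\sum_\beta b_\beta S(x,s+\beta x\mathbf e_j)$ lies in the span of the functions
$$e\Big(N\sum_{i\in I'}s_i\Big)S_I(x,s_I+mx),\qquad |I|<n,\quad I'\cap I=\emptyset,\quad m\in\mathbb Z^I.$$
This span is finite-dimensional by induction, and it is invariant under $s\mapsto s+mx$. Modulo this span, the array $S(x,s+mx)$ satisfies a non-trivial recurrence of bounded order in each coordinate of $m$. ∎

### 2.2. Regularized integrals

Put $w_i=e(\mu_i/x)$. Let $f$ be a rational function of $w$ whose denominator is a product of factors $w_i$ and $w_i-\zeta$, with $\zeta$ a root of unity. Fix $x_0>0$, and let $x$ be near $x_0$. Take $\theta\in(-x_0,\infty)^n$ such that the contour below avoids the poles of $f$ and the points where some $w_i=1$. Set
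$$I_\theta(f)=\int_{\theta+i\sqrt x\,\mathbb R^n}\Psi_s(\mu)f(w)\,d\mu,\qquad \pi_p(w)=\prod_i(w_i-1)^p .$$
On the contour, the quadratic part of $Q(\mu)/x$ is real, so the integrand grows at most exponentially. Therefore $I_\theta(f/\pi_p)$ converges when
$$C<\operatorname{Re}(s_i/\sqrt x)<p/C-C\qquad(1\le i\le n),\tag{2.3}$$
where $C$ does not depend on $p$.

**Lemma 3.** *For large $p$, the integral $I_\theta(f/\pi_p)$ extends meromorphically to all $s\in\mathbb C^n$ and all $x$ near $x_0$. Its polar set does not contain $\{x_0\}\times\mathbb C^n$, unless $e(x_0)$ lies in a finite set that depends only on $A$ and the $p_i$.*

*Proof.* We use induction on $n$. We may assume that $f$ is a product of functions of one variable.

Moving the $i$-th line to the right crosses only poles $\mu_i=a$ of $f/\pi_p$. Each residue is a combination, with holomorphic coefficients, of $s$-derivatives of an integral of the same kind in the other variables, taken at $(s_l+aA_{il})_{l\ne i}$. By induction it has the required continuation.

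Multiply (2.2) by $f/\pi_p$, which has period $x$ in each $\mu_i$, and integrate. We find that
$$\sum_\beta b_\beta\, I_\theta(f/\pi_p)(s+\beta x\mathbf e_j)$$
is a combination of such residues. For large $p$, the domain (2.3) is wider than these recurrences. They therefore continue the integral in each direction $j$ in turn. We only divide by translates of non-zero polynomials $b_\beta$, attached to finitely many sums $S_I$. These vanish identically in $s$ for only finitely many $q$. ∎

Multiplication by $w_i$ under the integral corresponds to the shift $\tau_i:s\mapsto s+\mathbf e_i$. We define
$$\Lambda_\theta(f)=\pi_p(\tau)\,I_\theta(f/\pi_p).$$
We may replace $\pi_p$ by $\pi_p\pi'$, where $\pi'$ is any product of factors $w_i-\zeta$ not vanishing on the contour. Indeed, $\pi'(\tau)I_\theta(f/\pi_p\pi')=I_\theta(f/\pi_p)$ on (2.3). Thus $\Lambda_\theta$ is well defined and linear.

Cauchy's residue formula holds for $\Lambda_\theta$ when $\theta$ is moved: apply it to the convergent integral, and then apply $\pi_p(\tau)$. We extend $\Lambda_\theta$ linearly to functions $f$ whose coefficients depend on $s$.

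### 2.3. The reciprocity formula

**Proposition 1.** *There are finitely many functions $Z_m(x,s)$, indexed by $m\in\mathbb Z^n$ and meromorphic near $(0,\infty)\times\mathbb C^n$, such that*
$$S(x,s)=\sum_mZ_m(x,s)\,S\Big(-\frac1x,\frac{s+m}x\Big)$$
*for all rational $x>0$ of sufficiently large denominator.*

*Proof.* Write $x=M/N$ in lowest terms and put $\xi=e(1/x)$. Take all $\theta_i=-1/(2N)$ and write $\Lambda=\Lambda_\theta$.

*Step 1: the sum as an integral.* By (2.1), $(\Psi_sf)(\mu+\mathbf e_i)=\Psi_s(\mu)\,(D_if)(w)$, where
$$D_if(w)=R_i(w)f(w_1,\dots,\xi w_i,\dots,w_n),\qquad R_i(w)=e\Big(\frac{s_i+A_{ii}/2}x\Big)w^{A_i}p_i(w_i).$$
The $D_i$ commute. We have $\Lambda_\theta(D_if)=\Lambda_{\theta+\mathbf e_i}(f)$ when the non-zero poles of $f$ are $M$-th roots of unity. To see this, regularize with $\prod(w_i^M-1)^p$. This factor has period $1$ in $\mu_i$, and $\tau_i^M$ commutes with $e(s_i/x)$. By Cauchy's theorem,
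$$\Lambda((D_i-1)f)=0\quad\text{if $f$ is a Laurent polynomial in }w_i.\tag{2.4}$$

For $0\le L_1,\dots,L_n<M$, let $c_L$ be the summand of $S(-1/x,s/x)$. At $\mu=kx-L$ we have $w_i=\xi^{-L_i}$, and (2.1) gives
$$\Psi_s(kx)=c_L\Psi_s(kx-L).\tag{2.5}$$
This is a form of the modularity of the $q$-Pochhammer symbol found in [BD1]. Put
$$\mathcal K(w)=\sum_Lc_L\prod_i(\xi^{L_i}w_i-1)^{-1}.$$
The poles of the $L$-th term in $[0,1)^n$ are the points $kx-L$ with $\lfloor k_ix\rfloor=L_i$. Hence, by (2.5) and the residue formula,
$$\Lambda\Big(\prod_i(D_i-1)\mathcal K\Big)=x^nS(x,s).\tag{2.6}$$

*Step 2: removing the poles.* Let $\mathcal R$ be the space of Laurent polynomials divided by $\prod(w_i^M-1)$. Let $\Pi_i$ be the projection of $\mathcal R$ which takes the polar part in $w_i$ at the $M$-th roots of unity. Its kernel consists of the functions that are Laurent polynomials in $w_i$. The $\Pi_i$ commute. Put $P_j=\Pi_1\cdots\Pi_j$ and $P_0=1$, so that $\ker P_j=\sum_{l\le j}\ker\Pi_l$. Define
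$$a_i=(w_i-1)(D_i-1),\qquad \Lambda_j(f)=\Lambda\Big(\frac{a_1\cdots a_jf}{\prod_i(w_i-1)}\Big).$$
The $a_i$ commute and preserve each $\ker\Pi_l$. By (2.4),
$$\Lambda_j\text{ vanishes on }\ker P_j,\text{ and on }a_i\ker\Pi_i\text{ for }i>j.\tag{2.7}$$
By (2.6), $\Lambda_n(\mathcal K)=x^nS(x,s)$. Since $c_{L+\mathbf e_i}=c_LR_i(\xi^{-L-\mathbf e_i})$, the only possible pole of $P_n(D_i-1)\mathcal K$ in $w_i$ is at $w_i=1$. Hence $P_na_i\mathcal K=0$ for all $i$.

Adjoin anticommuting symbols $\vartheta_1,\dots,\vartheta_n$ and put $\partial=\sum_i\vartheta_ia_i$. Then $\partial^2=0$ and $P_j\partial P_j=P_j\partial$. Define
$$\mathcal K_n=\mathcal K,\qquad \mathcal K_{j-1}=(1-\Pi_j)P_{j-1}\partial\mathcal K_j .$$
Clearly $\Pi_l\mathcal K_j=0$ for $l>j$. If $P_j\partial\mathcal K_j=0$, then $\mathcal K_{j-1}=P_{j-1}\partial\mathcal K_j$, and so $P_{j-1}\partial\mathcal K_{j-1}=0$. By descending induction these identities hold for all $j$.

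Let $f_j$ be the coefficient of $\vartheta_{j+1}\cdots\vartheta_n$ in $\mathcal K_j$. Then
$$f_{j-1}\in a_jf_j+\sum_{i>j}a_i\ker\Pi_i+\ker P_{j-1}.$$
By (2.7), $\Lambda_{j-1}(f_{j-1})=\Lambda_j(f_j)$. Thus $x^nS(x,s)=\Lambda_0(f_0)$, and $f_0$ is a Laurent polynomial.

*Step 3: independence of $M$.* Apply the operations that lead from $\mathcal K$ to $f_0$ to a single term $\prod(u_iw_i-1)^{-1}$, where $u_i=\xi^{L_i}$. They consist of multiplications by fixed Laurent polynomials, substitutions $w_i\mapsto\xi w_i$, and splittings
$$\frac{g(w)}{uw-1}=\frac{g(1/u)}{uw-1}+\frac{g(w)-g(1/u)}{uw-1}.$$
The result is therefore a Laurent polynomial $\sum_{m,m'}B_{m,m'}u^mw^{m'}$. Its coefficients $B_{m,m'}$ are Laurent polynomials in $\xi$ and the $e(s_i/x)$ that do not depend on $M$ or $L$.

Now $\sum_Lc_L\xi^{m\cdot L}=S(-1/x,(s+m)/x)$. Also $\Lambda_0(w^{m'})=Z(x,s+m')$, where
$$Z(x,s)=\Lambda_\theta\Big(\prod_i(w_i-1)^{-1}\Big),\qquad -x<\theta_i<0.$$
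This function does not depend on $\theta$. By Lemma 3 it is meromorphic near $(0,\infty)\times\mathbb C^n$, and it can be restricted to any rational $x$ of large denominator. Take $Z_m=x^{-n}\sum_{m'}B_{m,m'}Z(x,s+m')$. ∎

## 3. Proof of Theorem 3

Sums and products of functions of finite rank have finite rank. So do the elements of $\mathbb P$. So do the powers of $\operatorname{den}(x)$, because $\operatorname{den}(1/x)=x\operatorname{den}(x)$.

Elements of $\mathcal G_0$ that are independent over $\mathbb P$ are independent over $\mathbb M$. Indeed, take a shortest relation, normalized to have a coefficient $1$. It equals its translate by $1$, so its coefficients are periodic.

Choose $\eta\in\mathbb C^n$ with $\mathbb Q$-independent coordinates. We also require that none of the surfaces $s=\epsilon\eta+mx$, $m\in\mathbb Z^n$, lie in the polar set of a coefficient of Proposition 1. We impose this both for $S(x,s)$ and for $S(-x,s)$, which is a sum of the same type. Almost every $\eta$ qualifies.

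Let $\mathcal V\subset\mathcal G_0((\epsilon))$ be the $\mathbb P((\epsilon))$-span of the Taylor series of the functions $S(\pm x,\epsilon\eta+mx)$, $m\in\mathbb Z^n$. It is finite-dimensional by Lemma 2, and invariant under $x\mapsto-x$. By Proposition 1 and the periodicity of $S$ in $s$, the substitution $(x,\epsilon)\mapsto(1/x,\epsilon/x)$ maps $\mathcal V$ into its $\mathbb M((\epsilon))$-span.

Let $\mathcal V^\circ=\mathcal V\cap\mathcal G_0[[\epsilon]]$. Series with independent constant terms are independent. We can therefore choose $g_1,\dots,g_d\in\mathcal V^\circ$ whose constant terms form a $\mathbb P$-basis of all the constant terms of $\mathcal V^\circ$. By successive approximation, the $g_i$ generate $\mathcal V^\circ$ over $\mathbb P[[\epsilon]]$. Write
$$g_i(1/x,\epsilon/x)=\sum_lw_{il}(x,\epsilon)g_l(x,\epsilon),\qquad w_{il}\in\mathbb M((\epsilon)).$$
The constant terms of the $g_l$ are independent over $\mathbb M$, so $w_{il}\in\mathbb M[[\epsilon]]$.

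Hence, for each $j$, the $\mathbb P$-span of the coefficients of order at most $j$ of the $g_i$ is a space $V_0$ as in the definition of finite rank. It contains $(\eta\cdot\partial_s)^jS(x,s+mx)|_{s=0}$. The polynomials $(\eta\cdot k)^j$, with $\eta$ as above, span $\mathbb C[k]$. This proves the theorem when there are no equations and each variable occurs in at most one Pochhammer symbol, in the numerator.

The general case reduces to this one. Repeated variables are separated by adding equations $k'=k$. Denominators are removed by the identity $1/(q)_k=(q^{-1})_{k'}/N$, where $k+k'+1=N$. Finally, an equation $u=0$, where $u$ is an integer with $|u|\le CN$, is detected by
$$\mathbf 1_{u=0}=\frac1N\sum_{0\le h<N}q^{hu}\prod_{0<|j|\le C}\Big(1-\frac u{jN}\Big).$$

It remains to see that $J_K$ has the required form. We use the $R$-matrix state sum of a braid with closure $K$, as written in [HL, §1.1]. Arcs and crossings carry labels in $[0,N)$, subject to linear equations. When $q^N=1$, a crossing contributes $q$ raised to an integral quadratic polynomial in the labels, times
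$$\frac{(q^{\pm1})_a\,(q^{\pm1})_{b+l}}{(q^{\pm1})_l\,(q^{\pm1})_{a-l}\,(q^{\pm1})_b}.$$
Here $a,b,a-l,b+l$ label the adjacent arcs and $l$ labels the crossing. For a knot, the remaining factor is $q$ raised to an integral affine function of the labels [HL, Theorems 1 and 2]. ∎

## 4. Stable subspaces and their exponents

From now on $F$ is as in Theorem 4. Choose a basis $F_1=F,F_2,\dots,F_d$ of $V_0$, represented by periodic functions, and let $\mathbf F$ be the column vector that they form. In $\mathcal G$ we have
$$\mathbf F(1/x)=W(x)\mathbf F(x),\qquad \mathbf F(-x)=C(x)\mathbf F(x),$$
where $W$ has entries in $\mathbb M$ and $C$ has entries in $\mathbb P$. By independence, $W(x)W(1/x)=C(x)C(-x)=1$. Computing $\mathbf F(z/(z+1))$ in two ways gives the three-term relation
$$C\Big(\frac1{z+1}\Big)W(z+1)=W\Big(1+\frac1z\Big)W(z).\tag{4.1}$$

### 4.1. Stable subspaces

Let $V=\mathbb MV_0$. We identify the element $\ell\,\mathbf F$ of $V$ with the row vector $\ell\in\mathbb M^d$. Put
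$$T(x)=x+1,\qquad\iota(x)=1/x,\qquad g_b(x)=1/(b+x)\quad(b\ge1).$$
A *word* is a composition $g_{b_1}\cdots g_{b_m}$ with $m\ge0$.

Let $H\subset V$ be an $\mathbb M$-subspace and $\gamma$ a composition of $T$ and $\iota$. We write $H|\gamma$ for the span of the functions $f\circ\gamma$ with $f\in H$. In coordinates, this operation is a field embedding followed by an invertible matrix. It is therefore injective on subspaces, and preserves dimensions, sums and intersections.

We call $H$ *stable* if its orbit under $T$ and $\iota$ is finite. Injectivity gives the following facts.

- The maps $T$ and $\iota$ permute each finite orbit. Hence $H$ is stable if and only if $H|\gamma$ is.
- Since $g_1=\iota T$ and $g_2=g_1T$, a finite set of subspaces preserved by $g_1$ and $g_2$ is preserved by $T$ and $\iota$. In particular, words act transitively on each finite orbit.
- Sums and intersections of stable subspaces are stable. So each $H$ lies in a smallest stable subspace $\langle H\rangle$, and $\langle H|\gamma\rangle=\langle H\rangle|\gamma$.

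Let $B_H$ be the reduced row echelon matrix of $H$. For $x>0$, the *fibre* $H(x)\subset\mathbb C^d$ is the row space of $B_H(x)$, extended by continuity at the poles. If $U$ is stable, then $U|T^h=U$ for some $h\geq1$. So $B_U$ is $h$-periodic, and meromorphic near all of $\mathbb R$.

For stable $U$, let $\check U$ be the row space of $B_U(-x)C(x)$. Define square matrices $W_U$ and $C_U$ by
$$B_U(1/x)W(x)=W_U(x)B_{U|\iota}(x),\qquad B_U(-x)C(x)=C_U(x)B_{\check U}(x).$$

**Lemma 4.** *Let $O$ be a finite orbit. Then $O$ is preserved by $U\mapsto\check U$. The product $\Delta(z)=\prod_{U\in O}\det W_U(z)$ satisfies $|\Delta(z+1)/\Delta(z)|\to1$ as $z\to\infty$.*

*Proof.* Multiply (4.1) on the left by $B_U(\frac z{z+1})=B_{U|T}(-\frac1{z+1})$. The row spaces of the two sides are $(U|T)^{\vee}|g_1$ and $U|g_1\iota$. By injectivity, $(U|T)^\vee\in O$, which proves the first claim.

Now take determinants and multiply over $O$. With $\delta=\prod_{U\in O}\det C_U$, we get
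$$\delta\big(\tfrac1{z+1}\big)\Delta(z+1)=\Delta\big(1+\tfrac1z\big)\Delta(z).$$
Since $\Delta(z)\Delta(1/z)=\delta(z)\delta(-z)=1$, we have $\Delta(1)=\pm1$ and $\delta(0)=\pm1$. ∎

### 4.2. Large partial quotients

We use the following theorem of Birkhoff and Trjitzinsky, in the form proved by Immink [Im]; see also [PS, Chapter 11].

*Let $\mathcal A(z)$ be an invertible matrix meromorphic at $\infty$. Then $Y(z+1)=\mathcal A(z)Y(z)$ has a holomorphic invertible solution in a quadrant $\operatorname{Re}z>a$, $\operatorname{Im}z>-1$, of the form*
$$Y(z)=\mathcal H(z)\,z^G\operatorname{diag}(e^{\theta_j(z)}),\qquad\theta_j(z)=\rho_jz\log z+\sum_{l=1}^pc_{jl}z^{l/p}.\tag{4.2}$$
*Here $\rho_j\in\mathbb Q$, the matrix $G$ is constant, in Jordan form, and commutes with the diagonal factor, and $\mathcal H$ has an asymptotic expansion in $\mathrm{GL}_d(\mathbb C((z^{-1/p})))$.*

**Proposition 2.** (i) *There is $D_0$ such that, for all rational $z\ge1$ with $\operatorname{den}(z)>D_0$, the matrix $W(z)$ is finite and invertible and $\mathbf F(1/z)=W(z)\mathbf F(z)$.*

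(ii) *There are real numbers $\lambda_j$ and a matrix $L\in\mathrm{GL}_d(\mathbb P)$ such that, for real $z\to+\infty$,*
$$W(z)=P(z)\operatorname{diag}(e^{\lambda_jz})L(z),\qquad\|P(z)^{\pm1}\|=e^{o(z)}.\tag{4.3}$$

*Proof.* The matrix $\mathcal A(z)=C(\frac1{z+1})^{-1}W(1+\frac1z)$ is meromorphic at $\infty$, and $W(z+1)=\mathcal A(z)W(z)$ by (4.1). The relations for $\mathbf F$ used to obtain it have only finitely many exceptions near $1$ and near $0$, respectively. So $\mathbf F(1/(z+1))=\mathcal A(z)\mathbf F(1/z)$ at every large rational $z$. Hence the exceptions to (i) lie in finitely many classes modulo $1$.

Take $Y$ as in (4.2). Then $L=Y^{-1}W$ is periodic; let $L_j$ be its rows. Suppose that $\rho_j>0$. Along $z\in y+\mathbb N$ we have $\mathbf F(1/z)=e^{O(z)}$, so the $j$-th entry of $Y(z)^{-1}\mathbf F(1/z)$ tends to $0$. For all but finitely many rational $y$ modulo $1$, this entry is the constant $L_j(y)\mathbf F(y)$. This contradicts independence, so all $\rho_j\le0$. Lemma 4 with $O=\{V\}$ gives $\sum\rho_j=0$. Hence all $\rho_j$ vanish, and (ii) holds with $\lambda_j=\operatorname{Re}c_{jp}$. ∎

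We call $x\in\mathbb Q\cap(0,1)$ *regular* if $\operatorname{den}(x)>D_0$. Let $V^{\ge\lambda}$ be the span of the rows $L_j$ with $\lambda_j\ge\lambda$. By (4.3), an $h$-periodic row $\ell$ lies in $V^{\ge\lambda}$ if and only if
$$\|\ell(z)W(z)^{-1}\|\le e^{-\lambda z+o(z)}\tag{4.4}$$
along *generic progressions*. By this we mean along $y+h\mathbb N$, for all but finitely many $y$ modulo $h$.

A *factor* is a pair $U''\subsetneq U'$ of stable subspaces, written $E=U'/U''$. Its *exponent* $\lambda(E)$ is the largest $\lambda$ such that
$$(U'|\iota)\cap V^{\ge\lambda}\not\subset U''|\iota .$$
We denote this intersection, for $\lambda=\lambda(E)$, by $H_E$. It has a periodic basis. Let $\bar\lambda(E)$ be the mean of the exponents over the orbit of $E$.

A *weight* is a function
$$\omega(y)=1+\sum_{a\in\mathcal Z}\log\frac1{\operatorname{dist}(y-a,\mathbb Z)},$$
where $\mathcal Z\subset\mathbb R$ is finite. Fibres and their quotients carry the norms induced from $\mathbb C^d$.

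**Lemma 5.** *Let $E=U'/U''$ be a factor. There are a weight $\omega$ and a constant $C_1$ such that, for each $\varepsilon>0$ and all $z\ge1$ with $\omega(z)<\infty$:*

(a) $\|W(z)^{\pm1}\|\le e^{C_1z+C_1\omega(z)}$;

(b) *the map $U'(1/z)/U''(1/z)\to(U'|\iota)(z)/(U''|\iota)(z)$ induced by $W(z)$ has norm at most* $e^{(\lambda(E)+\varepsilon)z+O_\varepsilon(\omega(z))}$;

(c) $\|uW(z)^{-1}\|\le e^{-(\lambda(E)-\varepsilon)z+O_\varepsilon(\omega(z))}\|u\|$ *for all* $u\in H_E(z)$.

*Moreover $\bar\lambda(E)\ge0$. If $U_1\not\subset U_2$ are stable, the factors $U_1/(U_1\cap U_2)$ and $(U_1+U_2)/U_2$ have the same $\lambda$ and the same $\bar\lambda$.*

*Proof.* A periodic meromorphic function is at most $e^{O(\omega)}$ on $\mathbb R$, for a suitable weight. The same holds for $W^{\pm1}$ on a bounded range of $z\ge1$. So (a) and (c) follow from (4.3).

For (b), let $u\in U'(1/z)$ be a unit vector and write $uW(z)=\sum_jy_jL_j(z)$. Then $|y_j|\le e^{\lambda_jz+o(z)}$. An element of $U'|\iota$ whose coordinates with $\lambda_j\le\lambda(E)$ all vanish lies in $U''|\iota$. Hence the class of $uW(z)$ is a linear function of those coordinates, with periodic meromorphic coefficients. This gives (b).

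Apply (c) to a periodic element of $H_E$ outside $U''|\iota$. It shows that the norm in (b) equals $e^{\lambda(E)z+o(z)}$ along generic progressions. Stable subspaces are periodic and meromorphic at $0$. So, along these progressions, the natural isomorphism between the two factors in the statement distorts norms by at most $z^{O(1)}$ at both ends. The two factors thus have the same exponent. Averaging over the orbit of the pair $(U_1,U_2)$ gives the claim for $\bar\lambda$.

In the same way, the determinant of the map in (b) is $z^{O(1)}\det W_{U'}/\det W_{U''}$ along generic progressions. By Lemma 4, its product over the orbit of $E$ has modulus $e^{o(z)}$. Together with (b), this gives $\bar\lambda(E)\ge0$. ∎

## 5. Continued fractions and the absence of cancellation

### 5.1. Counting words

For $x=[0;b_1,\dots,b_r]$ write
$$\gamma_i=g_{b_1}\cdots g_{b_i},\qquad x=\gamma_ix_i,\qquad\Sigma(x)=b_1+\dots+b_r.$$
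We call the $x_i$ the *tails* of $x$. If the matrix of a word $\gamma$ has bottom row $(c,d)$, put $j_\gamma(y)=cy+d$. Then $\operatorname{den}(\gamma y)=j_\gamma(y)\operatorname{den}(y)$.

Each coprime pair $0<c<d$ is the bottom row of exactly two words. So, for $y\in[0,1]$, the set $\Gamma_R(y)$ of words with $j_\gamma(y)\le R$ has size asymptotic to a positive multiple of $R^2$, and its size is $O(R^2)$ uniformly. It follows that
$$P_N(y\text{ is a tail of }x)\ll\operatorname{den}(y)^{-2}.\tag{5.1}$$
Apply (5.1) to $g_by$, and sum over $\operatorname{den}(y)\le D/B$ and $b\ge D/(2\operatorname{den}(y))$. This gives
$$P_N\big(\operatorname{den}(x_{i-1})>D\text{ and }\operatorname{den}(x_i)\le D/B\text{ for some }i\big)\ll1/B.\tag{5.2}$$
In particular, for fixed $D$, the last tail of denominator greater than $D$ lies in a fixed finite set with probability arbitrarily close to $1$, for large $N$.

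**Lemma 6.** *Fix a subspace $H\subset V$ and $y_0\in[0,1]$. Let $\nu_R$ be the law of $H|\gamma$, for $\gamma$ uniform in $\Gamma_R(y_0)$. If $H$ is stable, then $\nu_R$ tends to the uniform law on its orbit as $R\to\infty$. Otherwise the largest atom of $\nu_R$ tends to $0$.*

*Proof.* Let $X$ be the countable set of subspaces $H|\gamma$, with $\gamma$ a word. By injectivity, each word induces an isometry $\phi\mapsto\phi|\gamma$ of $\ell^1(X)$ and of $\ell^2(X)$. We first prove that, for each word $\gamma$,
$$\big\|\,\nu_R|\gamma-\nu_R\big\|_2\to0.\tag{5.3}$$

Put $p_\gamma(y)=(1+y)/\big((1+\gamma y)j_\gamma(y)^2\big)$. The numbers $p_{g_b}(y)$ have sum $1$. They are the transition probabilities of a Markov chain $y\mapsto g_by$ which preserves $dy/(1+y)$. For a compactly supported Lipschitz function $\psi$ on $\mathbb R\times[0,1]$, define
$$\phi(t,y)=\sum_\gamma p_\gamma(y)\,\psi\big(t-\log j_\gamma(y),\gamma y\big)\,\delta_{H|\gamma}.$$
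There are $O(e^{2t})$ non-zero terms, each with size and Lipschitz constant $O(e^{-2t})$. So $\phi$ is bounded and Lipschitz, with values in $\ell^1(X)$. It vanishes for very negative $t$. For $t\ge t_0$ the empty word does not contribute, and
$$\phi(t,y)=\sum_bp_{g_b}(y)\phi_b(t,y),\qquad\phi_b(t,y)=\phi\big(t-\log(b+y),g_by\big)\big|g_b .$$
Therefore
$$\sum_bp_{g_b}\|\phi_b-\phi\|_2^2=\sum_bp_{g_b}\|\phi_b\|_2^2-\|\phi\|_2^2 .$$

Integrate over $t_0\le t\le t_1$ against $dt\,dy/(1+y)$. By invariance, and because $\log(b+y)\ge0$, the first term on the right contributes at most the integral of $\|\phi\|_2^2$ over $t\le t_1$. So the left side has a finite integral over $t\ge t_0$. Each of its terms is Lipschitz, and hence tends to $0$ uniformly in $y$. Iterating, we get for each word $\gamma$
$$\phi(t,y)=\phi\big(t-\log j_\gamma(y),\gamma y\big)\big|\gamma+o(1)\tag{5.4}$$
in $\ell^2$, as $t\to\infty$.

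We now use the fact that $j_\gamma$ depends on $y$ in different ways for different words, as in the non-integrability condition of [BV]. Write $j_\gamma(y)=d(1+uy)$. Since $|\gamma y-\gamma0|\le d^{-2}$, equation (5.4) gives
$$\phi\big(t+\log(1+uy),y\big)=\phi(t,0)+O(d^{-2})+o(1).$$
The values of $u$ with $d$ large are dense in $[0,1]$. So this holds for every $u\in[0,1]$, without the term $O(d^{-2})$.

Taking $u=0$ gives $\phi(t,y)=\phi(t,0)+o(1)$. Taking $y=1$ then gives $\phi(t+a,0)=\phi(t,0)+o(1)$ for $0\le a\le\log2$, and hence for every fixed $a$. So (5.4) becomes $\phi(t,y_0)|\gamma=\phi(t,y_0)+o(1)$.

For the function $\psi(t,x)=(1+x)e^{-2t}\mathbf 1_{t\ge0}$, the vector $\phi(\log R,y_0)$ is $\nu_R$ times a factor with a positive limit. Replacing this $\psi$ by a compactly supported Lipschitz approximation changes that vector by an arbitrarily small amount in $\ell^1$, for large $R$. This proves (5.3).

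If $H$ is stable, (5.3) and transitivity give the claim. Otherwise no element of $X$ is stable, so each has an infinite orbit under $g_1$ and $g_2$. The words of length at most $k$ in these two letters thus take any element of $X$ to at least $k$ distinct subspaces. By (5.3), for large $R$ an atom of mass at least $\delta$ produces $k$ atoms of mass at least $\delta/2$. This is impossible for $k>2/\delta$. ∎

### 5.2. Absence of cancellation

For a subspace $H\subset V$ and a rational $x>0$, put
$$\|x\|_H=\max\{|u\,\mathbf F(x)|:u\in H(x),\ \|u\|\le1\}.$$

**Proposition 3.** *For every subspace $H\subset V$,*
$$\lim_{\delta\to0}\ \limsup_{N\to\infty}\ P_N\big(\|x\|_H<\delta\|x\|_{\langle H\rangle}\big)=0 .$$

*Proof.* Suppose not. Take a counterexample $H$ of maximal dimension, and put $U=\langle H\rangle$. Clearly $H\ne U$, so $H$ is not stable. There are $c_0>0$ and sequences $N\to\infty$, $\delta_N\to0$ such that the set
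$$\mathcal B_N=\{x\in\Omega_N:\|x\|_H<\delta_N\|x\|_U\}$$
has probability at least $c_0$.

Let $R$ be large and fixed. Write $x=\gamma y$, where $y$ is the first tail of denominator at most $N/R$. By (5.2), there is $B$, independent of $R$, such that $\operatorname{den}(y)>N/(BR)$ for at least half of $\mathcal B_N$. For these $x$ we have $(\gamma,y)\in\Gamma_{BR}(0)\times\Omega_{N/R}$, a set of size $O(B^2N^2)$.

The orbit of $U$ is finite. So there is $U^*$ in this orbit such that a proportion at least $c_1>0$ of all these pairs satisfy
$$\gamma y\in\mathcal B_N,\qquad U|\gamma=U^*.\tag{5.5}$$
Here $c_1$ does not depend on $R$. By Cauchy–Schwarz, a proportion at least $c_1^2$ of the triples $(\gamma,\gamma',y)$ satisfy (5.5) for both words.

By Lemma 6, we can fix $R$ so large that the proportion of pairs with $H|\gamma=H|\gamma'$ is less than $c_1^2/2$. Passing to a subsequence of $N$, we obtain two fixed words with $H|\gamma\ne H|\gamma'$ that both satisfy (5.5) for a proportion at least $c_1^2/2$ of $y\in\Omega_{N/R}$.

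Put $H'=H|\gamma+H|\gamma'$, so that $\langle H'\rangle=U^*$. Outside small fixed neighbourhoods of finitely many points of $[0,1]$, we have
$$\|y\|_{H'}\ll\|\gamma y\|_H+\|\gamma'y\|_H,\qquad\|\gamma y\|_U\asymp\|\gamma'y\|_U\asymp\|y\|_{U^*}.$$
Farey fractions are equidistributed. Hence a positive proportion of $y$ satisfy $\|y\|_{U^*}\neq0$ and $\|y\|_{H'}\ll\delta_N\|y\|_{U^*}$. So $H'$ is a counterexample of larger dimension, a contradiction. ∎

### 5.3. Sums of partial quotients

**Lemma 7.** *Let $E$ be a factor and $\omega$ a weight. For almost all $x\in\Omega_N$,*
$$\Sigma(x)=\Big(\frac{12}{\pi^2}+o(1)\Big)\mathcal L,\qquad\max_ib_i=o(\mathcal L),\qquad\sum_{i:\ \omega(x_i)<\infty}\omega(x_i)=o(\mathcal L),$$
*and*
$$\max_{k\le r}\Big|\sum_{i\le k}\big(\lambda(E|\gamma_{i-1})-\bar\lambda(E)\big)b_i\Big|=o(\mathcal L).\tag{5.6}$$

*Proof.* The first estimate is the law of large numbers for $\Sigma$ proved in [BD2].

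Consider the third. Fix a large constant $C$. For each $D$, all but $O(1)$ of the fractions $y$ of denominator $D$ satisfy $\omega(y)\le C\log 2D$, and the sum of $\omega$ over those that do is $O(D)$. By (5.1), they contribute $O(\log N)$ in expectation. The remaining fractions of denominator greater than $D'$ occur as tails with probability $O(1/D')$. Those of denominator at most $D'$ contribute $O_{D'}(1)$. This proves the third estimate.

For the other two, first take a Lebesgue-random real number and its first $m=\lceil3\log N\rceil$ partial quotients. Let $B=m\sqrt{\log m}$. With probability $1-o(1)$ they are all at most $B=o(\mathcal L)$.

Given $b_1,\dots,b_{i-1}$, the value $b_i=b$ has probability
$$\frac{1+u_{i-1}}{(b+u_{i-1})(b+1+u_{i-1})},\qquad u_{i-1}=[0;b_{i-1},\dots,b_1].$$
So $b_i\mathbf 1_{b_i\le B}$ has conditional mean $(1+u_{i-1})\log B+O(1)$ and conditional variance $O(B)$. By Doob's inequality, the sum in (5.6) equals
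$$\log B\sum_{i\le k}(1+u_{i-1})\big(\lambda(E|\gamma_{i-1})-\bar\lambda(E)\big)+o(\mathcal L)\tag{5.7}$$
in probability, uniformly for $k\le m$.

Let $O$ be the orbit of $E$. The map $(\alpha,E')\mapsto(\{1/\alpha\},E'|g_{b_1})$ preserves the product of Gauss measure and the uniform measure on $O$. It is ergodic. Indeed, an invariant set of positive measure almost fills a cylinder in some sheet. By bounded distortion and the finiteness of $O$ it contains almost all of some sheet, and by transitivity almost all of every sheet.

Now $u_{i-1}$ is uniformly approximated by functions of boundedly many preceding partial quotients, and $\lambda-\bar\lambda$ has mean zero on $O$. By Birkhoff's theorem, the sum in (5.7) is $o(k)$ almost surely. This proves both estimates for random reals.

Finally, to each $x\in\Omega_N\setminus\Omega_{\varepsilon N}$ attach the reals whose expansion begins with $b_1,\dots,b_r$. We have $r\le m$. These intervals have length at least $1/(2N^2)$ and overlap with multiplicity $O_\varepsilon(1)$. The two estimates therefore pass to $\Omega_N$. ∎

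## 6. Proof of Theorem 4

### 6.1. The classes and their constants

Let $U,U'$ be stable and let $y$ be regular. Then
$$(U+U')(y)=U(y)+U'(y).$$
Indeed, by Proposition 2(i), the dimension of $U(x)+U'(x)$ is the same at $y$ and at $\gamma y$, for each of the infinitely many words $\gamma$ that fix both subspaces. It can drop below its generic value at only finitely many points of $[0,1]$.

For regular $x$ there is therefore a largest stable subspace $Z(x)$ with $\|x\|_{Z(x)}=0$. By Proposition 2(i),
$$Z(\gamma y)|\gamma=Z(y)\tag{6.1}$$
for every word $\gamma$ and every regular $y$.

Write $x=\gamma y$, where $y$ is the last regular tail of $x$. By (5.2), $y$ lies in a finite set with probability close to $1$. For fixed $y$, the word $\gamma$ runs over $\Gamma_{N/\operatorname{den}(y)}(y)$. By (6.1) and Lemma 6, $Z(x)$ is then equidistributed over the orbit of $Z(y)$. So each non-empty set $\{x:Z(x)=Z\}$ has a positive density, and these densities add up to $1$.

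Let $U=\langle\mathbb MF\rangle$. If $U\subset Z(x)$, then $F(x)=0$, and we put $c(x)=-\infty$. Otherwise choose a maximal chain of stable subspaces
$$Z(x)\cap U=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_k=U,$$
and put
$$c(x)=\max_j\bar\lambda(U_j/U_{j-1}).$$
The stable subspaces form a modular lattice of finite length. By the Jordan–Hölder theorem and Lemma 5, $c(x)$ is well defined and non-negative, and takes only finitely many values.

Let $\mathcal C$ be the set of values of $c$ at regular points, and assign any of them to the finitely many other points. Since $F$ is non-zero at some regular point, $\mathcal C\ne\{-\infty\}$.

It remains to prove the asymptotic formula on a set $\{x:Z(x)=Z\}$ with $U\not\subset Z$. Fix the chain, and let $c$ be the corresponding constant. Fix a weight $\omega$ for which Lemma 5 holds for all the finitely many factors used below. Choose $D_1\ge D_0$ such that $\omega(y)<\infty$ whenever $\operatorname{den}(y)>D_1$.

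Let $x_t$ be the last tail of denominator greater than $D_1$. By (5.2), we may assume that it lies in a fixed finite set. With $z_i=b_i+x_i=1/x_{i-1}$, we have
$$\mathbf F(x)=W(z_1)\cdots W(z_t)\,\mathbf F(x_t).$$

### 6.2. The upper bound

Right multiplication by $W(z_i)$ maps the flag $\big((U_j|\gamma_{i-1})(x_{i-1})\big)_j$ to the flag $\big((U_j|\gamma_i)(x_i)\big)_j$. The row $\mathbf e_1$ lies in $U(x)$, and $(U_0|\gamma_t)(x_t)$ annihilates $\mathbf F(x_t)$. Hence $|F(x)|$ is at most a constant times the norm of the product of the maps induced on $U/U_0$.

In orthonormal bases adapted to the flags, these maps are block triangular. Their product is a sum of $O((t+1)^k)$ products of blocks, each containing fewer than $k$ off-diagonal blocks. We bound those by Lemma 5(a). The diagonal blocks form at most $k$ runs, and we bound them by Lemma 5(b). Applying (5.6) to each run, together with the other estimates of Lemma 7, gives
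$$\log|F(x)|\le(c+\varepsilon)\Sigma(x)+o(\mathcal L)\tag{6.2}$$
for almost all $x$ in the class.

### 6.3. The lower bound

Choose $j$ with $\bar\lambda(U_j/U_{j-1})=c$. Let $U'\subset U_j$ be a minimal stable subspace not contained in $U_{j-1}$. Put $U''=U'\cap U_{j-1}$ and $E=U'/U''$. Then $U'+U_{j-1}=U_j$, so $\bar\lambda(E)=c$ by Lemma 5. Every proper stable subspace of $U'$ lies in $U''$, and $U'\not\subset Z$.

Put $H_i=H_{E|\gamma_{i-1}}|T^{b_i}$. By periodicity, these subspaces belong to a fixed finite list. Each $H_i$ lies in $U'|\gamma_i$ but not in $U''|\gamma_i$. Therefore
$$\langle H_i\rangle=U'|\gamma_i .$$
Call $y$ *good* if $\|y\|_H\ge\delta\|y\|_{\langle H\rangle}$ for every $H$ in the list, and *bad* otherwise. By Proposition 3, the bad points have upper density at most $\varepsilon$ when $\delta$ is small enough.

Write $n_i=\|x_i\|_{U'|\gamma_i}$. If $x_i$ is good, Lemma 5(c) gives
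$$n_{i-1}\ge\delta\,n_i\exp\big((\lambda(E|\gamma_{i-1})-\varepsilon)b_i-O_\varepsilon(\omega(x_i))\big).$$
In all cases, Lemma 5(a) gives
$$n_{i-1}\ge n_i\exp\big(-O(b_i+\omega(x_i))\big).$$

By Lemma 7 we may assume that all $b_i\le(\log N)^2$. By (5.1), applied to $g_by$, the expected sum of those $b_i$ with $x_i$ bad is
$$\ll\sum_{\substack{y\in\Omega_N\\ y\text{ bad}}}\ \sum_{b\le(\log N)^2}\frac{b}{b^2\operatorname{den}(y)^2}\ll\varepsilon\mathcal L .$$
So this sum is at most $\sqrt\varepsilon\,\mathcal L$ outside a set of probability $O(\sqrt\varepsilon)$.

By (6.1), $n_t\ne0$. Also $n_t$ takes only finitely many values. Multiplying the inequalities and using Lemma 7, we obtain
$$\log\|x\|_{U}\ge\log n_0\ge c\,\Sigma(x)-O(\sqrt\varepsilon\,\mathcal L)$$
outside a set of probability $O(\sqrt\varepsilon)$. Finally, Proposition 3 with $H=\mathbb MF$ gives $\log|F(x)|\ge\log\|x\|_U-o(\mathcal L)$ for almost all $x$.

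Combine this with (6.2) and the first estimate of Lemma 7, and let $\varepsilon\to0$. ∎

## 7. Proof of Theorems 1 and 2

Write $J=J_K$ and $U=\langle\mathbb MJ\rangle$.

*Proof of Theorem 1.* The function $J$ is given by an element of the Habiro ring [HL, Theorem 2], and $J(0)=1$. By [Ha, Theorem 6.1], a non-zero element of this ring cannot vanish at roots of unity of orders $gp$ for a fixed $g$ and infinitely many primes $p$. By Dirichlet's theorem, it follows that the denominators of the zeros of $J$ contain no infinite arithmetic progression. In particular $J\ne0$ in $\mathcal G$.

By Theorems 3 and 4, it is enough to show that $\|x\|_U\ne0$ for every regular $x$. We then take $v_K=2\pi c$.

Suppose that $\|x\|_U=0$. Choose $m,h\ge1$ such that $g_1^m$ and $T^h$ fix $U$. Then the words $g_1^{m-1}g_{1+hk}$ fix $U$ for all $k\geq0$. So $J(g_1^{m-1}g_{1+hk}x)=0$ for all $k$. The denominators of these points form an infinite arithmetic progression, a contradiction. ∎

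*Proof of Theorem 2.* Put $v=\operatorname{Re}\kappa=\operatorname{Vol}(K)/2\pi$. Note that $\check J=\bar J$.

Let $V^+$ and $V^-$ be the spans of the functions $J\circ\gamma$, for words of even and of odd length respectively. We have $V^\pm|g_b\subset V^\mp$, and equality holds by dimension. Hence $V^\pm|T=V^\pm$ and $V^\pm|\iota=V^\mp$. By Lemma 4, we may replace $V$ by $V^++V^-$.

Call $y$ *admissible* if it is regular and $J(y)\ne0$. By Theorem 1, the admissible points have density $1$. By Theorem 4,
$$\text{every non-zero element of }V_0\text{ is non-zero at infinitely many admissible points.}\tag{7.1}$$

*The exponents are at most $v$.* For a word $\gamma$, the row representing $J\circ\gamma$ is meromorphic at $0$. So, for regular $x$ near $0$, each $F_i(x)$ is a combination of finitely many $J(\gamma x)$ with coefficients meromorphic at $0$. One of the two maps $z\mapsto\pm\gamma(1/z)$ belongs to $\mathrm{SL}_2(\mathbb Z)$.

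Conjecture 1 therefore gives $\|\mathbf F(1/z)\|\le e^{vz+o(z)}$ along $y+\mathbb N$, for admissible $y$. If $\lambda_j>v$, then (4.3) forces $L_j\mathbf F$ to vanish at all but finitely many admissible points. This contradicts (7.1). Hence $c(x)\le v$ for all $x$.

*The dominant solution.* Let $\mathbf F^+=B_{V^+}\mathbf F$. Its first entry is $J$. The same argument, with words of even length only, gives
$$\mathbf F^+(1/z)=\bar J(z)\,z^{3/2}e^{\bar\kappa z}\big(\Phi(z)+O(z^{-A})\big)\quad\text{for every }A\tag{7.2}$$
along $y+\mathbb N$, for admissible $y$. Here $\Phi$ does not depend on $y$. It is any vector function with the asymptotic Laurent expansion in $1/z$ supplied by Conjecture 1.

The matrix $\mathcal A^+(z)=W_{V^+}(z+1)W_{V^+}(z)^{-1}$ satisfies
$$\mathcal A^+(z)B_{V^+}(1/z)=B_{V^+}(1/(z+1))\,\mathcal A(z).$$
Reading the pivot columns shows that it is meromorphic at $\infty$. Let $Y$ be as in (4.2) for $\mathcal A^+$. Then $\mathbf F^+(1/z)=Y(z)\mathbf G(z)$, where the entries $G_j\in V_0$ form a basis of $V^-$.

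Call $j$ *dominant* if $\operatorname{Re}\theta_j(z)\ge vz$ for large real $z$. The other columns of $Y$ are $O(e^{vz-z^\delta})$ for some $\delta>0$. For dominant $j$, equation (7.2) gives
$$G_j(z)=\psi_j(z)\bar J(z)+o(1),\qquad \psi_j=\big(Y^{-1}z^{3/2}e^{\bar\kappa z}\Phi\big)_j.$$
By (7.1), $\psi_j$ has a non-zero limit along some progression $y+\mathbb N$. So its asymptotic expansion is not zero, and it has a leading term
$$c_0\,e^{\bar\kappa z-\theta_j(z)}z^\rho(\log z)^l .$$
Hence $\psi_j(z+t)/\psi_j(z)\to e^{at}$ for all real $t$, where $a$ is a constant with $e^a=1$. Comparing the limits along different progressions and using (7.1) again, we find
$$G_j(x)=c_1e^{ax}\bar J(x),\qquad c_1\ne0 .$$
In particular, at most one index is dominant.

For admissible $y$, Conjecture 1 gives $|J(1/z)|\gg z^{-C}e^{vz}$ along $y+\mathbb N$. So a dominant index $j$ exists, and along these progressions the other entries of the first row of $Y$ are $o(|Y_{1j}|)$.

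Thus the line spanned by $\mathbf e_1W(z)$ tends to the fibre at $y$ of $\mathbb M\bar J$, for all but finitely many admissible $y$. This line lies in the fibre of the periodic subspace $U|\iota$. It follows that $\bar J\in U|\iota$.

By Lemma 4, $\langle\mathbb M\bar J\rangle=\check U$. Comparing dimensions gives $U|\iota=\check U$. Both $U$ and $\check U$ are fixed by $T$, so the orbit of $U$ is $\{U,\check U\}$.

*The top factor has exponent $v$.* If $\ell$ is the row representing $G_j$, then $\ell W^{-1}$ is the $j$-th row of $Y(z)^{-1}B_{V^+}(1/z)$. By (4.4), $\bar J\in V^{\ge v}$. The function $\bar J$ satisfies Conjecture 1 with $\bar\kappa$ in place of $\kappa$, so in the same way $J\in V^{\ge v}$.

Let $U/U_{k-1}$ be the top factor of any chain from Section 6.1, and let $U^*/U^{**}$ be a factor in its orbit. Then $U^*|\iota$ is the smallest stable subspace containing $J$, or the smallest one containing $\bar J$. This generator lies in $V^{\ge v}$, and it does not lie in the proper stable subspace $U^{**}|\iota$. Hence $\lambda(U^*/U^{**})\ge v$.

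Therefore $c(x)=v$ for all $x$, that is, $\mathcal V_K=\{\operatorname{Vol}(K)\}$. The last assertion of the theorem follows from [BD1, Theorem 1]. For those knots the series attached to $z\mapsto-1/z$ is non-zero, since the volume conjecture is known for them (see the references in [BD1]). ∎
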